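\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\bA}{\mathbf A}
\newcommand{\bP}{\mathbf P}
\newcommand{\bS}{\mathbf S}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}
\title{Motion of Curves, the M-CIV Spin Equation and a Pair of Camassa-Holm Equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the exact relation between the M-CIV spin equation and the Camassa-Holm equation (CHE). The spin equation is equivalent to a two-field system which, at generic points, is a pair of CHEs. The known gauge transformation gives only the case in which the two coincide. We then solve the periodic Cauchy problem for real unit spins and all data of finite energy. Tree-like data have infinitely many solutions. For all other data the traceless part of the monodromy vanishes to a finite order at zero spectral parameter. There is a unique global solution if this order is even, and no solution, even for a short time, if it is odd. We also construct the $N$-peakon solutions.
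\end{abstract}

\section{Introduction}
The subject of this paper is the relation between the Camassa-Holm equation (CHE) and its spin counterpart, the M-CIV equation. We write the CHE as
\begin{equation}
q_t+uq_x+2u_xq=0,\qquad q=u-u_{xx}. \label{CH}
\end{equation}
It goes back to \cite{FF,CH}, has a Lax representation (LR), and admits peaked solitons. The model for a relation of this kind is the Heisenberg ferromagnet equation $\bA_t+\bA\wedge\bA_{xx}=0$, $\bA^2=1$, which is equivalent to the nonlinear Schr\"odinger equation both geometrically \cite{L} and by a gauge transformation \cite{ZT}. The M-CIV equation has the form
\begin{gather}
\bP_x+c\,\bA\wedge\bA_x+(\bA_x\cdot\bP)\bA=0,\qquad \bP=\bA_t+u\bA_x, \label{vec}\\
\bA_x^2=\mu(u-u_{xx}),\qquad \bA^2=1, \label{con}
\end{gather}
where $u$ is real and $c,\mu$ are nonzero constants.

Mussatayeva, Myrzakul, Nugmanova, Yesmakhanova and Myrzakulov \cite{M} showed that the squared curvature of the curve with tangent $\bA$ obeys the CHE. They concluded that the two equations are geometrically equivalent, stated that they are gauge equivalent, and left the peakon solutions for later work. The gauge transformation was written out and extended to the two-component CHE in \cite{T}; see also \cite{Ufa}. The case of self-consistent sources, with a one-peakon formula, is treated in \cite{Y}. As far as we know, it has not been examined whether every spin field comes from this transformation, and the Cauchy problem for (\ref{vec})-(\ref{con}) has not been studied.

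Our goal is to settle both questions. We find a one-to-one correspondence that covers all solutions (Theorem~\ref{t1}). It shows that the M-CIV equation contains a second CHE, so that infinitely many inequivalent spin fields share the same $u$ (Theorem~\ref{t3}). For real periodic spins it gives a necessary and sufficient condition for existence, and another for uniqueness, in the whole energy space (Theorem~\ref{t2}). Neither condition can be read from $u$.

The paper is arranged in the following way. Section 2 fixes the notation. Section 3 derives the correspondence from the motion of space curves. Section 4 reduces the periodic problem to a motion of plane curves and solves it. The gauge equivalence with two CHEs is the topic of Section 5, and the peakons that of Section 6. Section 7 contains concluding remarks.

\section{M-CIV equation}
To a vector $\bA$ we associate the matrix $A=\sum A_j\sigma_j$, where $\sigma_j$ are the Pauli matrices. Put
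\[
D=\partial_t+u\partial_x,\qquad P=DA,\qquad \nu=2ic .
\]
Since $\bA\cdot\bP=0$, equation (\ref{vec}) is equivalent to $\bA\wedge\bP_x=c\bA_x$. The matrix form of the M-CIV equation is therefore
\begin{equation}
[A,P_x]=\nu A_x,\qquad A_x^2=\mu qI,\qquad A^2=I . \label{mat}
\end{equation}
Its LR \cite{M,T}, with a rescaled spectral parameter, is
\begin{equation}
\Phi_x=\frac{\lambda-1}{4}[A,A_x]\Phi,\qquad
D\Phi=\Big(\frac{\lambda^{-1}-1}{4}[A,P]-\frac{\nu(\lambda^{-2}-1)}{4}A\Big)\Phi. \label{LR}
\end{equation}

We use two real forms. In the \emph{spherical case}, $\bA$ is a real unit vector and $c,\mu$ are real. This is the vector form in \cite{M}, with $c=k/4$ and with the coefficient of $\bA$ that $\bA^2=1$ requires. In the \emph{hyperbolic case}, the matrix $A$ and the constants $\nu,\mu$ are real, so $A$ lies on a one-sheeted hyperboloid. The matrix form in \cite{M} has $\nu=\beta^{-2}$, $\mu=-4\beta^2$, and for real $\beta$ it admits this reduction.

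Below, $J$ is a nondegenerate time interval containing $0$, and $\|\cdot\|$ is the operator norm.

\section{Motion of space curves}
\subsection{The moving frame}
Let $(A,u)$ be a smooth solution of (\ref{mat}) on $\R\times J$, with $A$ possibly complex. We use a parallel frame, as in the reductions of Hasimoto \cite{H} and Pohlmeyer \cite{Po}. Choose $g(0,t)\in SL(2,\C)$ with $A=g^{-1}\sigma_3g$ at $x=0$, and solve $g_x=\frac14g[A,A_x]$. The identity $[A,[A,A_x]]=4A_x$ gives $(gAg^{-1})_x=0$, so
\begin{equation}
A=g^{-1}\sigma_3g \label{Ag}
\end{equation}
everywhere. Both $[A,A_x]$ and $P$ anticommute with $A$. Hence $K=g_xg^{-1}$ is off-diagonal, and so is
\begin{equation}
Q=\nu^{-1}gPg^{-1}=\begin{pmatrix}0&a\\ b&0\end{pmatrix}. \label{Q}
\end{equation}
We have
\begin{equation}
gA_xg^{-1}=[\sigma_3,K],\qquad gP_xg^{-1}=\nu(Q_x+[Q,K]), \label{der}
\end{equation}
and $[Q,K]$ is diagonal. Thus the first equation of (\ref{mat}) says exactly that $K=Q_x$. It follows that $A_x^2=-4a_xb_xI$.

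Next, $gPg^{-1}=[\sigma_3,(Dg)g^{-1}]$ shows that $(Dg)g^{-1}=Z$, where $Z=f\sigma_3-\frac\nu2Q\sigma_3$ with a scalar $f$. Since $\partial_xD=D\partial_x+u_x\partial_x$, the two equations for $g$ imply
\[
(DQ)_x-Z_x+[Q_x,Z]=0 .
\]
The diagonal part of this identity is $f_x=-\frac\nu2(ab)_x$. The only freedom in $g$ is $g\to e^{\theta(t)\sigma_3}g$, which adds $\theta'$ to $f$ and preserves $ab$. We use it to make $f=-\frac\nu4(1+2ab)$. This fixes $\theta$ up to a constant. The off-diagonal part, together with the constraint in (\ref{mat}), now gives
\begin{equation}
(Da)_x=-\nu ab\,a_x,\qquad (Db)_x=\nu ab\,b_x,\qquad \mu q=-4a_xb_x. \label{ab}
\end{equation}

Conversely, let $(a,b,u)$ solve (\ref{ab}), and consider the linear system
\begin{equation}
\Psi_x=\lambda Q_x\Psi,\qquad D\Psi=W\Psi,\qquad
W=-\frac\nu4\big(\lambda^{-2}+2\lambda^{-1}Q+2ab\big)\sigma_3 . \label{LR2}
\end{equation}
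From $Q\sigma_3=-\sigma_3Q$ and $Q^2=abI$ we get
\[
\lambda(DQ)_x-W_x+\lambda[Q_x,W]=\lambda\big((DQ)_x-\nu ab\,Q_x\sigma_3\big)=0,
\]
so (\ref{LR2}) is compatible. Let $g$ be a unimodular solution at $\lambda=1$. It is unique up to a constant right factor. Define $A$ by (\ref{Ag}). Then (\ref{Q}) and (\ref{der}) hold with $K=Q_x$, and (\ref{mat}) follows. The substitution $\Phi=g^{-1}\Psi$ turns (\ref{LR2}) into (\ref{LR}).

In the hyperbolic case the construction can be made in $SL(2,\R)$. In the spherical case it can be made in $SU(2)$, and $Q$ is anti-Hermitian. We have obtained the following result.

\begin{theorem}\label{t1}
Formulas (\ref{Ag}), (\ref{Q}) and (\ref{LR2}) give a bijection between the smooth solutions of the M-CIV equation on $\R\times J$, modulo constant conjugation, and the smooth solutions of (\ref{ab}), modulo $(a,b)\to(\varepsilon a,\varepsilon^{-1}b)$ with constant $\varepsilon\ne0$. The hyperbolic case corresponds to real $a,b$, and the spherical case to $a=-\bar b$.
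\end{theorem}

\subsection{Curvature and torsion}
In the spherical case put $b=z/2$, $a=-\bar z/2$. Then (\ref{ab}) becomes
\begin{equation}
(Dz)_x=-\frac{ic}{2}|z|^2z_x,\qquad |z_x|^2=\mu q, \label{z}
\end{equation}
and $|\bP|=|cz|$. Let $\gamma$ be a space curve with $\gamma_x=\bA$. The matrices $g^{-1}\sigma_1g$ and $g^{-1}\sigma_2g$ form a parallel normal frame of $\gamma$. By (\ref{der}), the complex coordinate of $\bA_x$ in this frame is $-z_x$. So the curvature is $\kappa=|z_x|$ and, where $\kappa>0$, the torsion is $\tau=(\arg z_x)_x$. The modulus and the argument in (\ref{z}) give
\begin{equation}
\kappa_t+(u\kappa)_x=0,\qquad \tau_t+\Big(u\tau+\frac c2|z|^2\Big)_x=0 .
\end{equation}
With $\kappa^2=\mu q$, the first equation is the CHE, as found in \cite{M}. The second describes the part of the motion that $u$ does not determine.

\section{Motion of plane curves and periodic solutions}
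In this section we work in the spherical case with period $\ell$. A \emph{solution} is a unit vector field
\[
\bA\in C(J;H^1_{\rm per})\cap C^1(J;L^2_{\rm per})
\]
which satisfies (\ref{vec}) in distributions, with $u=\mu^{-1}(1-\partial_x^2)^{-1}\bA_x^2$.

Let $\bA_0\in H^1_{\rm per}$ be the initial loop. Let $\Phi(x,\lambda)$ solve the first equation of (\ref{LR}) for $A_0$, with $\Phi(0,\lambda)=I$. The monodromy $M(\lambda)=\Phi(\ell,\lambda)$ is entire, lies in $SU(2)$ for real $\lambda$, and has $M(1)=I$. We define the \emph{order} of the loop by
\begin{equation}
n=\operatorname{ord}_{\lambda=0}\Big(M(\lambda)-\tfrac12\tr M(\lambda)\,I\Big)\in\{0,1,2,\dots,\infty\}. \label{ord}
\end{equation}
It is unchanged by rotations, reparametrizations and changes of base point. We may therefore assume that $A_0(0)=\sigma_3$.

\subsection{Separation of the CHE}
For a solution we have $u\in C(J;C^1)$ and $\bP\in C(J;L^2)$. Equation (\ref{vec}) gives $\bP_x\in C(J;L^1)$. Hence $\bP$ is continuous, and (\ref{vec}) then gives $\bP\in C(J;H^1)$. Let $X_t=u(X,t)$, $X(\xi,0)=\xi$, and put $\bS(\xi,t)=\bA(X(\xi,t),t)$. The change of variables is $C^1$, and $\bS_t=\bP\circ X$. Thus $\bS\in C^1(J;H^1_{\rm per})$ and
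\begin{equation}
\bS\wedge\bS_{\xi t}=c\,\bS_\xi,\qquad \bS^2=1,\qquad \bS(\cdot,0)=\bA_0 . \label{S}
\end{equation}
The scalar product with $\bS_{\xi t}$ shows that $|\bS_\xi|=|\bA_0'|$ for all $t$. Consequently
\begin{equation}
X_t(\xi)=\frac1\mu\int_{\xi-\ell}^{\xi}G\big(X(\xi)-X(\eta)\big)\frac{|\bA_0'(\eta)|^2}{X_\eta(\eta)}\,d\eta,\qquad
G(x)=\frac{\cosh(x-\ell/2)}{2\sinh(\ell/2)} . \label{X}
\end{equation}
Conversely, if $\bS$ and $X$ solve (\ref{S}) and (\ref{X}), the chain rule shows that $\bS\circ X^{-1}$ is a solution. The two problems are decoupled.

Equation (\ref{X}) is the Lagrangian form of the CHE with momentum of one sign, whose global solvability is known \cite{CE}. We recall the argument in the form needed here. When the right side is differentiated in $\xi$, the boundary terms cancel because $G(0)=G(\ell)$. So it is a locally Lipschitz vector field on the open set $\{X-\xi\in C^1_{\rm per},\ X_\xi>0\}$, and it depends continuously on $|\bA_0'|^2\in L^1$. Along a solution define $q$ by $\mu q(X)X_\xi^2=|\bA_0'|^2$, and put $u=(1-\partial_x^2)^{-1}q$. Then $X_t=u(X,t)$, and the energy $\mathcal E=\int_0^\ell|\bA_0'|^2X_\xi^{-1}d\xi$ satisfies
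\[
\mathcal E_t=-\mu\int_0^\ell u_x(u-u_{xx})\,dx=0 .
\]
Since $|G'|\le\frac12$ on $[0,\ell]$, we get $|\log X_\xi|\le \mathcal E|t|/(2|\mu|)$. Therefore (\ref{X}) has a unique global solution for every $\bA_0$. It remains to study (\ref{S}).

\subsection{The closing condition}
We first consider (\ref{S}) in $C^1(J;H^1(0,\ell))$, without periodicity. We apply Section 3.1 with $D=\partial_t$ and $g(0,0)=I$, and omit the constraint involving $q$. The calculations remain valid, because $g\in C^1(J;H^1)$, $Q\in C(J;H^1)$ and $Q_\xi=K\in C^1(J;L^2)$. For the converse, one solves (\ref{LR2}) first along $\xi=0$ and then in $\xi$. The defect $\Psi_t-W\Psi$ solves the $\xi$-equation and is zero at $\xi=0$, so it vanishes.

Hence the solutions of (\ref{S}) on $[0,\ell]$ are in bijection with the pairs $\zeta\in C(J;\C)$, $w\in C^1(J;L^2(0,\ell))$ such that
\begin{equation}
w_t=-\frac{ic}2|z|^2w,\qquad z(\xi,t)=\zeta(t)+\int_0^\xi w\,d\eta,\qquad w(\cdot,0)=w_0 . \label{w}
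\end{equation}
Here $w_0$ is determined by $\bA_0$. This is an inextensible motion of the plane curve $z$, in which each tangent turns with angular velocity $-c|z|^2/2$. It is also the Fokas-Lenells equation \cite{LF} without its linear term. Since $|w|$ is conserved, (\ref{w}) has a unique solution on $J$ for each continuous $\zeta$.

Let $T(\lambda)=\Psi(\ell)\Psi(0)^{-1}=I+\sum_{j\ge1}\lambda^jT_j$, where
\[
T_j=\int_{\ell>\xi_1>\dots>\xi_j>0}Q_\xi(\xi_1)\cdots Q_\xi(\xi_j)\,d\xi_1\cdots d\xi_j .
\]
Each $T_j$ is a continuous polynomial function of $w,\bar w\in L^2$. It is diagonal for even $j$ and off-diagonal for odd $j$, and $\|T_j\|\le(L/2)^j/j!$, where $L$ is the length of the loop $\bA_0$. For real $\lambda$ we have $T\in SU(2)$. We write $Q_0,W_0$ and $Q_\ell,W_\ell$ for the values at the two ends. Then
\begin{equation}
T_t=W_\ell T-TW_0,\qquad T_1=Q_\ell-Q_0. \label{Tt}
\end{equation}

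Because $g(\ell)=T(1)g(0)$, the equality $\bS(\ell)=\bS(0)$ means that $T(1)$ is diagonal. At $t=0$ we can thus write
\[
T(1)=H=e^{-i\vartheta\sigma_3/2},\qquad M(\lambda)=H^{-1}T(\lambda).
\]
We claim that $\bS$ is periodic for all $t\in J$ if and only if $Q_\ell=HQ_0H^{-1}$ on $J$, that is,
\begin{equation}
(e^{i\vartheta}-1)\,\zeta=\int_0^\ell w\,d\xi . \label{close}
\end{equation}
If (\ref{close}) holds, then $W_\ell=HW_0H^{-1}$, so
\begin{equation}
(H^{-1}T)_t=[W_0,H^{-1}T], \label{lax}
\end{equation}
and the equality $T(1)=H$ persists. If $\bS$ is periodic, so is $\bS_t$, and (\ref{Q}) gives $Q_\ell=T(1)Q_0T(1)^{-1}$. As $T(1)$ is diagonal, the same relation holds for $W$. Then $T(1)_t=0$ by (\ref{Tt}), and (\ref{close}) follows.

\subsection{Finite order}
\emph{The case $n=0$.} Here $e^{i\vartheta}\ne1$, so (\ref{close}) determines $\zeta$ in terms of $w$. Equation (\ref{w}) becomes a cubic ordinary differential equation in $L^2$ which conserves $|w|$. It has a unique global solution.

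\medskip
\emph{The case $1\le n<\infty$: necessary conditions.} Now $H=\pm I$, and (\ref{close}) reads $T_1=0$. This condition no longer contains $\zeta$. Since $\det T=1$, the first nonzero coefficient $T_j$ with $j\ge1$ is traceless, so at $t=0$ its index is $n$.

Suppose that a periodic solution exists. By (\ref{lax}), $\tr T$ is conserved. For real $\lambda$ we have
\[
\|T(\lambda)-I\|^2=2-\tr T(\lambda).
\]
It follows that $T_1=\dots=T_{n-1}=0$ on $J$, and that $\|T_n\|$ is a nonzero constant. The coefficients of $\lambda^{n-2}$ and $\lambda^{n-1}$ in $(T-I)_t=[W_0,T-I]$ therefore give
\begin{equation}
[\sigma_3,T_n]=0,\qquad [\sigma_3,T_{n+1}]+2[Q_0\sigma_3,T_n]=0. \label{two}
\end{equation}
If $n$ is odd, $T_n$ is off-diagonal and nonzero, which contradicts the first equation. So there is no solution. If $n$ is even, the second equation is equivalent to
\begin{equation}
Q_0=-\frac{\sigma_3T_{n+1}}{\tr(\sigma_3T_n)} . \label{feed}
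\end{equation}
For every $w\in L^2$, each $T_j$ has the form $\left(\begin{smallmatrix}p&-\bar r\\ r&\bar p\end{smallmatrix}\right)$. Hence the right side of (\ref{feed}) is off-diagonal and anti-Hermitian. It defines a locally Lipschitz function $\zeta(w)$ on the open set $\tr(\sigma_3T_n)\ne0$, which contains $w_0$. Every periodic solution satisfies (\ref{w}) with $\zeta=\zeta(w)$, so there is at most one.

\medskip
\emph{The case of even $n\ge2$: existence.} Let $w$ be the maximal solution of (\ref{w}) with $\zeta=\zeta(w)$. We must show that it satisfies the closing condition. By (\ref{LR2}) and (\ref{Tt}), $W_\ell-W_0=\lambda^{-1}R_1+R_0$, where $\|R_0\|+\|R_1\|\le C\|T_1\|$ on compact time intervals. The coefficient of $\lambda^j$ in (\ref{Tt}) is
\begin{align*}
(T_j)_t={}&-\frac\nu4\Big([\sigma_3,T_{j+2}]+2[Q_0\sigma_3,T_{j+1}]+2Q_0^2[\sigma_3,T_j]\Big)\\
&+R_1T_{j+1}+R_0T_j .
\end{align*}
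Take $1\le j\le n-1$ and put $y=\sum_{i=1}^{n-1}\|T_i\|$. All terms on the right are $O(y)$, except possibly the commutators containing $T_n$ or $T_{n+1}$. For $j=n-2$ the only such term is $[\sigma_3,T_n]$, which vanishes because $n$ is even. For $j=n-1$ there are two such terms, and they cancel by (\ref{feed}). Since $y(0)=0$, Gronwall's inequality gives $y\equiv0$. In particular $T_1\equiv0$, so the solution is periodic.

By the necessary conditions above, $|\tr(\sigma_3T_n)|=2\|T_n\|$ is now constant, as is the $L^2$ norm of $w$. The vector field is thus bounded and Lipschitz on a neighbourhood of fixed radius of the trajectory. So the solution is global, and $\zeta$ is bounded on $\R$.

\subsection{Infinite order}
If $n=\infty$, then $T(\lambda)\equiv I$ at $t=0$. Take any continuous $\zeta$ and solve (\ref{w}). By (\ref{Tt}), $T=Y_\ell Y_0^{-1}$, where $Y_0,Y_\ell$ solve $Y_t=W_0Y$ and $Y_t=W_\ell Y$ with initial value $I$. The matrices $W_0,W_\ell$ are bounded for $|\lambda|\ge1$, locally uniformly in $t$. So $T$ is a bounded entire function of $\lambda$, and Liouville's theorem gives $T\equiv I$. Thus \emph{every} $\zeta$ gives a periodic solution.

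These data have a simple description. Following Hambly and Lyons \cite{HL}, we call $\bA_0$ \emph{tree-like} if there is a continuous $h\ge0$ with $h(0)=h(\ell)=0$ and
\begin{equation}
|\bA_0(x)-\bA_0(y)|\le h(x)+h(y)-2\min_{[x,y]}h,\qquad 0\le x\le y\le\ell. \label{tree}
\end{equation}
Informally, the loop retraces itself completely. The next lemma is auxiliary, and we claim no novelty for it. Its use of hyperbolic development comes from \cite{HL}, and it is close to the recent results on recovering the length of a path from its iterated integrals \cite{Me,VM}.

\begin{lemma}
The order is infinite if and only if $\bA_0$ is tree-like.
\end{lemma}

\begin{proof}
All iterated integrals of a tree-like path of finite length vanish \cite{HL}. The coefficients of $M-I$ in powers of $\lambda-1$ are iterated integrals of the polynomial form $[A_0,dA_0]$, and hence linear combinations of those of the path. So $M\equiv I$ for a tree-like loop.

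For the converse we use two classical facts \cite[Chs.~6, 7, 11]{B} about an entire function $F\not\equiv0$ of exponential type $s$ which is bounded on $\R$. The first is Bernstein's inequality, $\sup_\R|F'|\le s\sup_\R|F|$. The second is the Ahlfors-Heins theorem: $r^{-1}\log|F(re^{\pm i\theta})|\to s_\pm\sin\theta$ as $r\to\infty$ for almost all $\theta\in(0,\pi)$, where $\max(s_+,s_-)=s$.

Let $n=\infty$, so that $M\equiv I$. Let $d(x,y)$ be the exponential type of $F_{xy}(\lambda)=\Phi(x,\lambda)\Phi(y,\lambda)^{-1}$. This is a pseudometric, and $d(x,y)\le\frac12|\int_x^y|\bA_0'||$. So $h=d(0,\cdot)$ is continuous and vanishes at both ends. The matrix $F_{xy}$ is in $SU(2)$ on $\R$, and therefore $\|F_{xy}(\bar\lambda)\|=\|F_{xy}(\lambda)\|$. Applying the Ahlfors-Heins theorem to its entries, we get
\[
r^{-1}\log\|F_{xy}(re^{i\theta})\|\to d(x,y)\sin\theta\quad\text{for almost all }\theta\in(0,\pi).
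\]
Now $2\log\|F_{xy}\|$ is the distance between the cosets of $\Phi(x,\lambda)$ and $\Phi(y,\lambda)$ in the hyperbolic space $SU(2)\backslash SL(2,\C)$. This space satisfies Gromov's four-point inequality up to an absolute additive constant, which disappears in the limit. With $(x|y)=\frac12(h(x)+h(y)-d(x,y))$ we obtain
\[
(x|y)\ge\min\{(x|v),(v|y)\}\quad\text{for all }x,y,v .
\]
We iterate this along a partition of $[x,y]$ and let the mesh tend to zero. The result is $(x|y)\ge\min_{[x,y]}h$, that is, $d(x,y)\le h(x)+h(y)-2\min_{[x,y]}h$.

Finally, $F_{xy}(1)=I$, so Bernstein's inequality gives $\|F_{xy}(0)-I\|\le d(x,y)$. The matrix $F_{xy}(0)=g(x)^{-1}g(y)$ conjugates $A_0(y)$ to $A_0(x)$. Hence $|\bA_0(x)-\bA_0(y)|\le2d(x,y)$, and (\ref{tree}) holds with $2h$.
\end{proof}

\subsection{The classification}
Collecting Sections 4.1-4.4, we have proved the following theorem.

\begin{theorem}\label{t2}
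Let $c,\mu$ be real and nonzero, and let $\bA_0\in H^1_{\rm per}$ be a real unit vector field of order $n$. Exactly one of the following holds.
\begin{enumerate}
\item[(i)] The order is finite and even. Then the M-CIV equation has a global solution with initial value $\bA_0$, and it is unique on every interval $J$. It conserves $\int_0^\ell\bA_x^2dx$ and $\tr M(\lambda)$, and $\bA_t+u\bA_x$ is bounded on $\R^2$. Among data of the same order, the solution depends continuously on $\bA_0$ in $H^1$, locally uniformly in time.
\item[(ii)] The order is odd. Then there is no solution on any interval $J$.
\item[(iii)] The loop is tree-like. Then the global solutions are in bijection with the continuous functions $\zeta:\R\to\C$, and all of them have the same $u$.
\end{enumerate}
\end{theorem}

The continuity in (i) is that of the ordinary differential equations (\ref{X}), (\ref{w}) and (\ref{LR2}), combined with the continuity of $(\bS,X)\mapsto\bS\circ X^{-1}$ from $H^1\times C^1$ to $H^1$.

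The set $n=0$ is open and dense in $H^1$. Indeed, the holonomy $e^{i\vartheta}$ is continuous in $\bA_0$, and it is changed by inserting an arbitrarily small circle into the loop. For a smooth curve $\gamma$ with $\kappa>0$, the condition $n=0$ means $\int_0^\ell\tau\,dx\notin2\pi\mathbb Z$. Such a curve never falls under (iii), since (\ref{tree}) prevents $\bA_0$ from being locally injective at a maximum of $h$.

Every finite order occurs for smooth data. A small circle has $n=0$. Two perpendicular great circles through the pole have the monodromies $M_j=-e^{i\pi\lambda\sigma_j}$, $j=1,2$, so they have $n=1$. Concatenation of loops multiplies the monodromies, and reversal inverts them. Starting from the second circle, take the group commutator with the first $n-1$ times, where $n\ge2$. This gives
\[
M=I+(i\pi\lambda)^n(\operatorname{ad}\sigma_1)^{n-1}\sigma_2+O(\lambda^{n+1}),
\]
which has order $n$. The loop becomes smooth when it is parametrized so as to stop at the corners. The data of orders $3,5,7,\dots$ satisfy the closing condition at $t=0$ and still have no solution.

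As an explicit example, take $\ell=2\pi$ and an integer $k$. The field
\[
\bA=(\sin\alpha\cos\theta,\ \sin\alpha\sin\theta,\ \cos\alpha),\qquad
\theta=k(x-ut)-\frac{ct}{\cos\alpha},
\]
is a solution with $u=\mu^{-1}k^2\sin^2\alpha$. It describes a moving helix. For $k=2$, $\alpha=\pi/6$ it has unit speed and falls under (i). A great circle of unit speed falls under (ii), and an arc run forwards and backwards at unit speed falls under (iii). All three data have $u\equiv1/\mu$.

\section{Gauge equivalence}
We return to the system (\ref{ab}), and put $\varrho=-\mu\nu/4$. Its first two equations give
\begin{equation}
D(a_xb_x)+2u_xa_xb_x=0, \label{trans}
\end{equation}
so $u$ solves the CHE by the third. We now show that the first two equations are a CHE in their own right. The change of variables is of the reciprocal type familiar from \cite{Sc,Ho}.

Consider the hyperbolic case, near a point where $aa_x\ne0$. Changing the signs of $a$ and $b$ if necessary, put
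\[
\tilde x=\varphi(x,t)=\log a,\qquad \tilde u=D\varphi,\qquad \tilde q=\tilde u-\tilde u_{\tilde x\tilde x}.
\]
In the coordinates $(\tilde x,t)$ we have $D=\partial_t+\tilde u\partial_{\tilde x}$. After division by $\varphi_x$, the first two equations of (\ref{ab}) keep their form with $\tilde x$ in place of $x$. The first becomes $(\tilde ue^{\tilde x})_{\tilde x}=-\nu be^{2\tilde x}$, so that
\begin{equation}
a=e^{\tilde x},\qquad b=-\nu^{-1}e^{-\tilde x}(\tilde u+\tilde u_{\tilde x}),\qquad \nu b_{\tilde x}=e^{-\tilde x}\tilde q. \label{abu}
\end{equation}
The second becomes $D\tilde q-\tilde u\tilde q+\tilde u_{\tilde x}\tilde q=-(\tilde u+\tilde u_{\tilde x})\tilde q$, which is
\begin{equation}
\tilde q_t+\tilde u\tilde q_{\tilde x}+2\tilde u_{\tilde x}\tilde q=0. \label{CH2}
\end{equation}
The third equation of (\ref{ab}) links the two CHEs:
\begin{equation}
\tilde q(\varphi,t)\,\varphi_x^2=\varrho\,q(x,t). \label{link}
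\end{equation}

Conversely, let $u$ and $\tilde u$ be smooth bounded real solutions of the CHE on $\R\times J$, with flows $X$ and $\tilde X$. Let $\varphi_0$ be a diffeomorphism of $\R$ that satisfies (\ref{link}) at $t=0$. Put $\varphi=\tilde X\circ\varphi_0\circ X^{-1}$, so that $D\varphi=\tilde u(\varphi,t)$, and define $a,b$ by (\ref{abu}). The same calculation gives the first two equations of (\ref{ab}). By (\ref{CH}) and (\ref{trans}), both sides of the third obey the same linear transport equation. They agree at $t=0$, and hence on $J$.

If $\varrho q$ and $\tilde q$ have positive lower bounds at $t=0$, such a $\varphi_0$ always exists. It is given by
\[
\int_0^{\varphi_0(x)}\sqrt{\tilde q(s,0)}\,ds=\int_0^x\sqrt{\varrho q(s,0)}\,ds+\mathrm{const}.
\]
The scaling of $(a,b)$ in Theorem~\ref{t1} is a translation of $\tilde x$. We thus arrive at the following statement.

\begin{theorem}\label{t3}
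In the hyperbolic case, every smooth solution of the M-CIV equation determines a solution $u$ of the CHE and, near each point with $aa_x\ne0$, a second solution $\tilde u$ linked to it by (\ref{link}). Conversely, every triple $(u,\tilde u,\varphi_0)$ as above defines a solution on $\R\times J$, and this solution determines the triple up to a translation of $\tilde x$. In particular, $u$ and $\tilde u$ can be chosen independently among the smooth bounded solutions for which $\varrho q(\cdot,0)$ and $\tilde q(\cdot,0)$ have positive lower bounds.
\end{theorem}

If $q$ has no zeros, then $a$ is strictly monotone in $x$, and the condition $aa_x\neq0$ excludes at most one point at each time. For complex solutions, including the spherical case, $\varphi$ is complex. Equations (\ref{abu})-(\ref{link}) then remain true if $\partial_{\tilde x}$ and $\partial_t$ are read as the commuting vector fields dual to $d\varphi$ and $dt$.

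To locate the earlier result, take $\nu=\beta^{-2}$ and $\mu=-4\beta^2$, so that $\varrho=1$. Choose $a=\beta e^x$, which means $\tilde u=u$. After the substitution $\Psi\to e^{-x\sigma_3/2}\Psi$, the system (\ref{LR2}) becomes the standard matrix LR of the CHE, with spatial part
\[
\begin{pmatrix}-1/2&\beta\lambda\\ \beta\lambda q&1/2\end{pmatrix}.
\]
This is the LR used in \cite{T,Y}. So the gauge transformation of \cite{M,T} produces exactly the solutions with $a=\mathrm{const}\cdot e^x$. It gives one spin field for each $u$, up to conjugation.

\section{Peakon solutions}
Let $\nu=\beta^{-2}$ and $\mu=-4\beta^2$ with $\beta$ real. The $N$-peakon solution of the CHE is
\begin{equation}
u=\sum_{j=1}^Nm_je^{-|x-x_j|},\qquad \dot x_j=u(x_j),\qquad \dot m_j=-m_j\langle u_x\rangle(x_j), \label{peak}
\end{equation}
where $\langle\cdot\rangle$ is the mean of the one-sided limits. Its momentum is $q=2\sum m_j\delta_{x_j}$, and closed formulas for $x_j,m_j$ are given in \cite{BSS}. We work on an interval $J$ on which $x_1<\dots<x_N$. Put
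\[
a=\beta e^x,\quad a_j=\beta e^{x_j},\quad \Delta_j=2\beta m_je^{-x_j},\quad
b=-\sum_{x_j>x}\Delta_j .
\]
Then $\nu ab=-(u+u_x)$. Let $E_\pm=(\sigma_1\pm i\sigma_2)/2$. For $x$ with exactly $k$ peaks to its left, define
\begin{gather}
g=e^{(a-a_k)E_+}\,e^{\Delta_kE_-}\,e^{(a_k-a_{k-1})E_+}\cdots e^{\Delta_1E_-}\,e^{a_1E_+}\,g_*(t), \label{gp}\\
g_*(t)=e^{-\nu t\sigma_3/4}\exp\Big(\frac\nu2\int_0^te^{-\nu s/2}\sum_{j=1}^N\Delta_j(s)\,ds\;E_-\Big). \nonumber
\end{gather}
For $k=0$ this means $g=e^{aE_+}g_*$.

Between the peaks, $(a,b,u)$ solves (\ref{ab}) and $g_x=Q_xg$. So the defect $R=Dg-Wg$, taken at $\lambda=1$, satisfies $R_x=Q_xR$ there. The choice of $g_*$ makes $R\to0$ as $x\to-\infty$. Hence $R=0$ for $x<x_1$.

Denote the one-sided limits at $x_j$ by superscripts $\pm$, so that $g^+=(I+\Delta_jE_-)g^-$. The peak moves with speed $u$. Therefore $R^-=0$ implies $R^+=0$ provided that
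\[
\dot\Delta_jE_-=W^+(I+\Delta_jE_-)-(I+\Delta_jE_-)W^- .
\]
With $W=-\frac\nu4\big((1+2ab)\sigma_3-2aE_++2bE_-\big)$, the right side equals $\nu a_j\langle b\rangle\Delta_jE_-$. The condition is thus $\dot\Delta_j=-(u+\langle u_x\rangle)\Delta_j$, which follows from (\ref{peak}). So $R=0$ in every strip, and $A=g^{-1}\sigma_3g$ solves (\ref{mat}) away from the peaks.

The delta functions in $A_t+uA_x$ cancel, so $P=\nu g^{-1}Qg$ as a distribution. After conjugation by $g^-$, the values at $x_j$ are
\begin{gather*}
A^+-A^-=-2\Delta_jE_-,\qquad \langle A\rangle=\sigma_3-\Delta_jE_-,\\
P^+-P^-=\nu\Delta_j\big(E_-+a_j\langle A\rangle\big).
\end{gather*}
Hence $[\langle A\rangle,P^+-P^-]=\nu(A^+-A^-)$.

It remains to interpret $A_x^2$. The regular part $2a\,g^{-1}E_+g$ of $A_x$ has square zero, and so has each jump $A^+-A^-$. We therefore define $A_x^2$ as the sum of the cross terms. The anticommutator of the regular part with the jump has the same value on both sides of $x_j$, namely $-4a_j\Delta_jI=2\mu m_jI$. This proves our last result.

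\begin{theorem}
For every $N$-peakon solution (\ref{peak}), the real matrix $A=g^{-1}\sigma_3g$ given by (\ref{gp}) satisfies $[\langle A\rangle,P_x]=\nu A_x$ and $A_x^2=\mu qI$ as identities between measures, with $A_x^2$ defined as above.
\end{theorem}

The spin moves along one family of rulings of the hyperboloid between the peaks, and jumps along the other family at each peak.

\section{Conclusions}
We have replaced the equivalence stated in \cite{M} by an exact one. The M-CIV equation is equivalent to the system (\ref{ab}). At generic points this is a pair of CHEs, the second of which is real on the hyperboloid and complex on the sphere. For real periodic spins of finite energy, the first CHE is always globally solvable, while existence and uniqueness of the spin field are decided by the order (\ref{ord}). The same correspondence gives the $N$-peakon spin fields. We have not treated their continuation through peakon-antipeakon collisions, or the two-component equation of \cite{T}.

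\begin{thebibliography}{99}
\bibitem{FF} B. Fuchssteiner, A. S. Fokas. Symplectic structures, their B\"acklund transformations and hereditary symmetries, Physica D, 4, 47-66 (1981).
\bibitem{CH} R. Camassa, D. D. Holm. An integrable shallow water equation with peaked solitons, Phys. Rev. Lett., 71, 1661-1664 (1993).
\bibitem{L} M. Lakshmanan. Continuum spin system as an exactly solvable dynamical system, Phys. Lett. A, 61, 53-54 (1977).
\bibitem{ZT} V. E. Zakharov, L. A. Takhtadzhyan. Equivalence of the nonlinear Schr\"odinger equation and the equation of a Heisenberg ferromagnet, Theor. Math. Phys., 38, 17-23 (1979).
\bibitem{M} A. Mussatayeva, T. Myrzakul, G. Nugmanova, K. Yesmakhanova, R. Myrzakulov. Integrable motion of curves, spin equation and Camassa-Holm equation, [arXiv:1907.10910].
\bibitem{T} A. Taishiyeva, T. Myrzakul, G. Nugmanova, S. Myrzakul, K. Yesmakhanova, R. Myrzakulov. Geometric flows of curves, two-component Camassa-Holm equation and generalized Heisenberg ferromagnet equation, [arXiv:1910.13281].
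\bibitem{Ufa} A. G. Tayshieva, T. R. Myrzakul, G. N. Nugmanova. On equivalence of one spin system and two-component Camassa-Holm equation, Ufa Math. J., 12, N2, 50-55 (2020).
\bibitem{Y} G. Yergaliyeva, T. Myrzakul, G. Nugmanova, K. Yesmakhanova, R. Myrzakulov. Camassa-Holm and M-CIV equations with self-consistent sources: geometry and peakon solutions, [arXiv:1909.10606].
\bibitem{H} H. Hasimoto. A soliton on a vortex filament, J. Fluid Mech., 51, 477-485 (1972).
\bibitem{Po} K. Pohlmeyer. Integrable Hamiltonian systems and interactions through quadratic constraints, Commun. Math. Phys., 46, 207-221 (1976).
\bibitem{CE} A. Constantin, J. Escher. Well-posedness, global existence, and blowup phenomena for a periodic quasi-linear hyperbolic equation, Comm. Pure Appl. Math., 51, 475-504 (1998).
\bibitem{LF} J. Lenells, A. S. Fokas. On a novel integrable generalization of the nonlinear Schr\"odinger equation, Nonlinearity, 22, 11-27 (2009).
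\bibitem{HL} B. Hambly, T. Lyons. Uniqueness for the signature of a path of bounded variation and the reduced path group, Ann. of Math., 171, 109-167 (2010).
\bibitem{Me} F. Medwed. Recovering the length of a path from its signature, [arXiv:2611.08030].
\bibitem{VM} The path signature as a vector measure, preprint, [arXiv:2612.48865], Theorem 3.20.
\bibitem{B} R. P. Boas. Entire Functions, Academic Press, New York (1954).
\bibitem{Sc} J. Schiff. The Camassa-Holm equation: a loop group approach, Physica D, 121, 24-43 (1998).
\bibitem{Ho} A. N. W. Hone. The associated Camassa-Holm equation and the KdV equation, J. Phys. A, 32, L307-L314 (1999).
\bibitem{BSS} R. Beals, D. H. Sattinger, J. Szmigielski. Multipeakons and the classical moment problem, Adv. Math., 154, 229-257 (2000).
\end{thebibliography}

\end{document}
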